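# Modular unipotent character sheaves and strata of a reductive group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig has parametrized the unipotent character sheaves on a connected reductive group, with coefficients of characteristic 0, by strata and by finite groups coming from unipotent classes in bad characteristic. We extend his theorem to coefficients of any characteristic $\ell$ different from that of the group, including bad $\ell$, and to all isogeny types. The prime $\ell$ has to be omitted from his construction, and representations of the finite groups have to be replaced by pairs $(x,\rho)$ with $x$ an $\ell$-element.

## Introduction

**0.1.** Let $H$ be a connected reductive group over $\mathbf C$, simple modulo its centre, with Weyl group $W$. For $r$ a prime or $0$, let $H_r$ be the group with the same root datum over $\bar{\mathbf F}_r$ or $\mathbf C$. The Springer correspondence with constant coefficients gives a bijection $e_r$ from the unipotent classes of $H_r$ to a subset $\mathrm{Irr}_r(W)$ of $\mathrm{Irr}(W)$. By [L15], the set $Str(H_r)$ of strata of $H_r$ is identified with $\mathrm{Irr}_*(W)=\bigcup_{r'}\mathrm{Irr}_{r'}(W)$.

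In [L22, Theorem 1.11], Lusztig maps the unipotent character sheaves onto $Str(H_r)$. He shows that the fibre over $E$ is in bijection with a set $c(E)^*$ built from a collection $c(E)$ of at most three finite groups. Disconnected groups are treated in [L22a]. In both papers the coefficients have characteristic $0$.

**0.2.** Let $\ell\ne r$ be any prime and let $K=\bar{\mathbf F}_\ell$. For $w\in W$, consider the variety of pairs $(g,B')$ such that the Borel subgroups $B'$ and $gB'g^{-1}$ are in position $w$. Let $R_w$ be the direct image with compact support on $H_r$ of its constant sheaf $K$. The set $CS_\ell(H_r)$ of *unipotent character sheaves over $K$* consists of the composition factors of the ${}^pH^i(R_w)$.

We shall define a map $\tau:CS_\ell(H_r)\to Str(H_r)$ with image
$$\mathrm{Irr}^\ell_*(W)=\bigcup_{r'\ne\ell}\mathrm{Irr}_{r'}(W).$$
Our main result, Theorem 4.6, is an explicit bijection, compatible with $\tau$,
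$$CS_\ell(H_r)\xrightarrow{\ \sim\ }\bigsqcup_{E\in \mathrm{Irr}^\ell_*(W)}c_\ell(E)^*.\tag{a}$$
Here $c_\ell(E)$ is given by Lusztig's rule with the prime $\ell$ omitted. When it is a single group $\Gamma$, the set $c_\ell(E)^*$ is
$$\mathcal M(\Gamma)=\{(x,\rho);\ x\in\Gamma\text{ an $\ell$-element},\ \rho\in\mathrm{Irr}_KZ_\Gamma(x)\}/\Gamma .$$
The same recipe with coefficients of characteristic $0$, no prime being omitted, is Lusztig's theorem.

The main difficulty occurs for bad $\ell$. Many unipotent character sheaves then vanish on the unipotent variety in every characteristic other than $\ell$, so the generalized Springer correspondence does not see them. Theorem 3.4 provides a canonical extension of that correspondence which deals with this.

**0.3.** The modular generalized Springer correspondence for nilpotent cones in good characteristic is due to Achar, Henderson, Juteau and Riche [AHJR]. Modular character sheaves on Lie algebras are studied in [Sa]. Unipotent Brauer characters were counted by Geck and Hiss [GH], and in terms of unipotent classes in good characteristic by Chaneb [Ch].

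Sections 1 and 2 are preparatory. They adapt to our setting arguments from [L84], [AHJR], [GHM], [BY], [MV] and [GL]. The new results are in Sections 3 and 4. The passage from component groups to pseudo-Levi subgroups in 3.3 follows Sommers [So].

**0.4. Notation.** $G$ denotes a connected reductive group in characteristic $r\ne\ell$, with centre $Z_G$, unipotent variety $\mathcal U_G$, Borel subgroup $B=TU$ and adjoint quotient map $\pi:G\to T/W$. We set $G_s=Z_G^0(s)$ and $\mathcal A_G(g)=Z_G(g)/Z_G^0(g)$. A unipotent element is *distinguished* if it lies in no proper Levi subgroup.

Sheaves are equivariant for conjugation. They have coefficients in $K$ unless they are called *ordinary*, in which case the coefficients are $\bar{\mathbf Q}_\ell$. A simple object *occurs* in an object if it is a composition factor of it.

## 1. Admissible sheaves

**1.1.** Let $P$ be a parabolic subgroup with Levi subgroup $L$, and let $G\xleftarrow{i}P\xrightarrow{p}L$ be the obvious maps. The functor $\mathrm{ind}_P$ has left adjoint $\mathrm{res}_P=p_!i^*$. Its right adjoint $p_*i^!$ is $\mathrm{res}_{P^-}$, where $P^-$ is opposed to $P$, by Braden's theorem (see [R] for torsion coefficients). These functors commute with restriction to unipotent varieties.

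(a) *The functors $\mathrm{res}_P$ and $\mathrm{ind}_P$ are perverse exact.*

Let $\mathcal F$ be a sheaf extended by zero from a variety $X$ which is a union of classes of dimension $c$. Then $\dim\pi(X)=\dim X-c$. If $l\in L$ has $L$-class of dimension $c'$, then $\dim(X\cap p^{-1}(l))\le(c-c')/2$ by [L84, 1.2]. Hence $\mathcal H^j\mathrm{res}_P\mathcal F$ has support of dimension at most $\dim X-j$. So $\mathrm{res}_P$ is right exact, and (a) follows by duality and adjunction.

(b) *For $A$ perverse, $\mathrm{res}^G_{L'}\mathrm{ind}^G_LA$ has a filtration with quotients $\mathrm{ind}^{L'}_{L'\cap{}^wL}\mathrm{res}^{{}^wL}_{L'\cap{}^wL}{}^wA$, $w\in W_{L'}\backslash W/W_L$.*

This is the Mackey formula of [MS, 10.1]. The construction of the filtration there does not depend on the coefficients; compare [AHJR, 2.2].

(c) *In the Grothendieck group, $[\mathrm{res}_PA]=[A|_L]$.*

Indeed, a cocharacter of $Z_L$ acts on $P-L$, over $L$, without fixed points. After stratifying, we may consider a sheaf on which the finite isotropy group acts by a character. Its direct image with compact support on the orbit space is zero, or has two isomorphic cohomology sheaves in degrees $1,2$. This proves (c).

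A perverse sheaf is *cuspidal* if it is killed by $\mathrm{res}_P$ for all $P\ne G$. By (a) and (c), this means that the Euler characteristics of its stalks vanish on all proper Levi subgroups.

**1.2.** A *flat* is a coset $Y=sZ_M^0$ with $s$ semisimple and $M=G_s$. It determines $M$ and the Levi subgroup $L=Z_G(Z_M^0)$, in which $s$ is isolated. Let $v\in M$ be distinguished unipotent. We set
$$\Gamma=\Gamma(Y,v)=\pi_0\{g\in Z_G(v);\ gYg^{-1}=Y\}.$$
Let $\Gamma_L$ be the same group formed in $L$. Then $\mathcal A_M(v)\subset\Gamma_L$ are normal subgroups of $\Gamma$, and $\Gamma$ acts on $Y$.

Let $Y^o=\{y\in Y;G_y=M\}$. The map $G/Z_M^0(v)\times Y^o\to G$, $(g,y)\mapsto gyvg^{-1}$, is a $\Gamma$-covering of its image, up to a purely inseparable map. A representation $F$ of $\Gamma$ thus defines a local system. We denote its intersection cohomology extension to $G$ by $(Y,v,F)$. For any representation $F'$ of $\Gamma_L$ we have
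$$\mathrm{ind}_L^G\,(Y,v,F')=(Y,v,\mathrm{Ind}_{\Gamma_L}^\Gamma F').\tag{a}$$
Over a dense open subset of $\pi(Y)$ this follows from the geometric statement [L84, 4.3]. Over a proper closed subset of $\pi(Y)$, the restriction of $(Y,v,F')$ lies in ${}^pD^{<0}$. By 1.1(a) and base change, the same holds for the induced sheaf, and likewise for its dual. This proves (a).

**1.3.** A perverse sheaf $A$ is *admissible* if, for every $P$, the composition factors of $\mathrm{res}_PA$ are equivariant for translation by $Z_L^0$. This property is stable under subquotients, extensions, restriction and, by 1.1(b), induction. Let $\mathrm{Adm}(G)$ be the set of simple admissible sheaves.

(a) *$\mathrm{Adm}(G)$ consists of the $(Y,v,F)$ with $F$ irreducible such that the constituents of $F|_{\mathcal A_M(v)}$ define cuspidal sheaves on $\mathcal U_M$. The triple is unique up to conjugacy.*

By adjunction, a simple admissible sheaf is a quotient of some $\mathrm{ind}_LA'$ with $A'$ simple, cuspidal and $Z_L^0$-equivariant. By the criterion at the end of 1.1, a generic element $sv$ of the support of $A'$ lies in no proper Levi subgroup of $L$. Hence $A'=(Y,v,F')$. By the same criterion, such a sheaf is cuspidal exactly when $F'|_{\mathcal A_M(v)}$ is. Now apply 1.2(a). Uniqueness follows by considering the support and the generic local system.

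We call $\dim Y$ the *rank* of $(Y,v,F)$. Let $\mathrm{Adm}^1(G)$ be defined by the condition $1\in Y$; the other members of $\mathrm{Adm}(G)$ vanish on $\mathcal U_G$. Let $\mathrm{Adm}^\ell(G)$ be defined by the condition that $Y$ contains an $\ell$-element.

**1.4.** We construct the generalized Springer correspondence, a bijection
$$\sigma:\mathrm{Adm}^1(G)\to\{\text{simple perverse sheaves on }\mathcal U_G\}.$$
Let $C$ be simple cuspidal on $\mathcal U_L$, let $z=\dim Z_L^0$, and let $C'=K_{Z_L^0}[z]\boxtimes C$. Put $I=\mathrm{ind}\,C'$ and $I^u=\mathrm{ind}\,C=I|_{\mathcal U_G}[-z]$.

By 1.2(a), $\mathcal E=\mathrm{End}(I)$ is a twisted group algebra of the stabilizer of $C$ in $N_G(L)/L$. By 1.1(b), the composition factors of $\mathrm{res}_PI$ are the ${}^wC'$, $w\in N_G(L)/L$. Each has multiplicity $\dim\mathcal E=\dim\mathrm{Hom}(\mathrm{res}_PI,{}^wC')$. Hence $\mathrm{res}_PI$ and $\mathrm{res}_PI^u$ are semisimple, for any $P$ with Levi subgroup $L$.

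A nonzero $e\in\mathcal E$ is nonzero on $\mathrm{res}_PI$ by adjunction, hence on $\mathrm{res}_PI^u$. Comparing dimensions, we get $\mathcal E=\mathrm{End}(I^u)$.

Let $J$ be $I$ or $I^u$. By the semisimplicity just proved, $\eta=\mathrm{Hom}(J,-)$ is exact on subquotients of sums of copies of $J$. It is nonzero on nonzero quotients of $J$. It is also nonzero on nonzero subobjects, by the two adjunctions and 1.1(c). Therefore, if $e\mathcal E$ is a minimal right ideal, $eJ$ is simple and $\eta(eJ)=e\mathcal E$.

Conversely, let $X$ be a simple quotient of $J$. Every nonzero element generates $\eta(X)$, so $\eta(X)$ is simple. It determines $X$, since for $X'\not\cong X$ any pair of nonzero elements generates $\eta(X)\oplus\eta(X')$.

As $\mathcal E$ is a Frobenius algebra, all its simple modules are right ideals. Thus $\sigma(eI)=eI^u$ matches the simple quotients of $I$ and $I^u$. Any simple perverse sheaf on $\mathcal U_G$ is a quotient of some $I^u$, and $(L,C)$ is unique up to conjugacy by 1.1(b). This defines $\sigma$. We assign to $\sigma(A)$ the rank of $A$.

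**1.5.** Let $A=(Z_L^0,v,F)\in\mathrm{Adm}^1(G)$ have rank $z$.

(a) *$[A|_{\mathcal U_G}]=(-1)^z[\sigma(A)]+$ terms of rank $<z$.*

The maps $I\to A\to I$ show that $\sigma(A)$ occurs in ${}^pH^{-z}(A|_{\mathcal U_G})$, and it accounts for all of $\mathrm{res}_L(A|_{\mathcal U_G})$. Moreover, $\mathrm{res}_{L'}A=0$ unless $L'$ contains a conjugate of $L$. This proves (a).

(b) *Let $G'$ be a Levi subgroup of $G$. Modulo terms of rank $<z$, the class of $\mathrm{res}_{G'}\sigma(A)$ is $\sum[F_1:F']\,\sigma(Y_1,v_1,F')$. Here $(Y_1,v_1,F_1)$ runs over the $G'$-classes of conjugates of $(Z_L^0,v,F)$ with $Z_G(Y_1)\subset G'$, and $F'$ over the irreducible representations of the group $\Gamma(Y_1,v_1)$ formed in $G'$.*

By (a) it suffices to prove this for $A$ itself. The factors of rank $\ge z$ of $\mathrm{res}_{G'}A$ have flats $Y_1$ as stated, and can be read off over the generic point of $Y_1$. There $A|_{G'}$ is given by restricting $F_1$, and 1.1(c) applies.

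(c) *Every member of $\mathrm{Adm}^1(G)$ occurs in the reduction modulo $\ell$ of an ordinary member of $\mathrm{Adm}^1(G)$.*

Indeed, reduction preserves admissibility, and it is surjective on Grothendieck groups of $\mathcal U_G$ by Brauer's theorem for the groups $\mathcal A_G(u)$. Now use (a) for both coefficient fields.

**1.6.** An equivariant complex has a canonical automorphism, given on the stalk at $g$ by $g\in Z_G(g)$. On $A=(Y,v,F)\in\mathrm{Adm}(G)$ it is the scalar
$$\theta(A)=F(s)F(v),\qquad s\in Y.$$

## 2. Unipotent character sheaves

**2.1.** Let $*$ denote convolution with compact support. We regard $h(A)=A*K_U$ as a complex on $G/U$, equivariant for conjugation by $B$. Let $c$ be the right adjoint of $h$. By base change, $ch(A)=A*S$, where $S$ is the Springer sheaf [MV].

For a Kummer sheaf $\lambda$ on $T$, let $W_\lambda$ be its stabilizer. Let $\mathcal H_\lambda$ be the triangulated category generated by the extensions by zero of the sheaves on the cells $BwB/U$ defined by the $\mu\in W\lambda$ with $w\mu=\mu$. These categories are stable under truncation, and are orthogonal for distinct orbits $W\lambda$.

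Let $\mathcal C_\lambda$ be the triangulated category generated by $c(\mathcal H_\lambda)$. Thus $\mathcal C_1$ is generated by the $R_w$, and it is stable under duality. The Bruhat decomposition filters $hc(X)$ by shifts of the complexes $K_U*{}^yX*K_U$, $y\in W$. Hence $h(\mathcal C_\lambda)\subset\mathcal H_\lambda$.

The skyscraper sheaf $\delta$ at $1$ embeds in $S$, by adjunction. Let $Q=S/\delta$. Multiplication in $G$ is affine, so $*Q$ is left exact. Iterating the triangle $A*Q[-1]\to A\to ch(A)$ gives:

(a) *The functor $h$ is conservative. If $h(A)$ lies in a sum of categories $\mathcal H_\lambda$, then for any $n$ there is a map $A\to A_n$ with cone in ${}^pD^{\ge n}$ and with $A_n$ in the sum of the corresponding $\mathcal C_\lambda$.*

**Lemma 2.2.** *Let $A\in\mathrm{Adm}(G)$.*

(i) *We have $h(A)\in\mathcal H_\lambda$ for some $\lambda=\lambda_A$, unique up to $W$. If $A$ is cuspidal, $W_\lambda$ lies in no proper parabolic subgroup of $W$.*

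(ii) *If $A'\in\mathrm{Adm}(G)$ and $\lambda_{A'}\notin W\lambda_A$, then $\mathrm{Hom}(A,A'[i])=0$ for all $i$.*

(iii) *$CS_\ell(G)=\{A\in\mathrm{Adm}(G);\lambda_A=1\}$.*

We first prove a statement in the spirit of [GL]. Let $X$ be a complex on a torus with $H_c^*(X\otimes\lambda)=0$ for all but finitely many $\lambda$. Then its cohomology sheaves are iterated extensions of Kummer sheaves; and if the vanishing holds for all $\lambda$, then $X=0$.

The second assertion follows from the first by considering top cohomology. On $\mathbf G_m$, generic vanishing shows that each ${}^pH^iX$ has Euler characteristic $0$. It is therefore lisse and tame, by the Grothendieck–Ogg–Shafarevich formula. In general, let $q$ be the projection along a coordinate $\mathbf G_m$. By induction, $q_!(X\otimes\mu)=0$ for almost all $\mu$ on that coordinate. So, after pulling back by an isogeny of degree prime to $r$, the cohomology sheaves of $X$ are constant along all coordinate lines. They are then constant, as required.

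Extend $\lambda$ to a sheaf $\lambda_B$ on $B$. The complex $A*\lambda_B$ is $\lambda$-equivariant on both sides, so it vanishes outside the cells indexed by $W_\lambda$. Its stalk at $w$ is $H_c^*(wT,h(A)\otimes\lambda^{-1})$. If $W_\lambda\subset W_L$ with $L$ standard, it therefore vanishes exactly when $\mathrm{res}_LA*\lambda_{B\cap L}$ does.

The vanishing of $A*\lambda_B$ depends only on $W\lambda$. To see this, let $w$ be a simple reflection with $w\lambda\ne\lambda$. The convolution of the two sheaves on $BwB$ defined by $\lambda$ and $w\lambda$ is supported on $B$, by equivariance. It is a nonzero sum of shifts of $(w\lambda)_B$. Since $A$ commutes with convolution, $A*\lambda_B=0$ implies $A*(w\lambda)_B=0$.

Only finitely many $\lambda$ are trivial on $Z_G^0$ and have $W_\lambda$ in no proper parabolic subgroup. By induction on $\dim G$, we get $A*\lambda_B=0$ for almost all $\lambda$. Hence $h(A)$ lies in a finite sum of categories $\mathcal H_\lambda$.

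In 2.1(a), as $A$ is simple, all but one of the components of $A_n$ lie in ${}^pD^{\ge n}$. Taking $n$ large gives $h(A)\in\mathcal H_\lambda$. For cuspidal $A$, the vanishing above gives the condition on $W_\lambda$. This proves (i).

For (ii), replace $A'$ by $A'_n$ with $n$ large and use adjunction.

We prove (iii). By 2.1(a), if $h(X)\in\mathcal H_1$, the composition factors of ${}^pH^*X$ are unipotent character sheaves, hence $Z_G^0$-equivariant. The condition on $X$ is inherited by $\mathrm{res}_PX$, whose transform is the restriction of $h(X)$ to $P/U$. So ${}^pH^*R_w$ is admissible. By (ii), $R_w$ splits according to the orbits $W\lambda$. The summands with $\lambda\ne1$ are killed by $h$, hence are zero. The lemma is proved.

Note that $\mathrm{ind}$ takes the complexes $R_w$ of $L$ to shifts of those of $G$. So the composition factors of a sheaf induced from a unipotent one are unipotent. So are those of the reduction of an ordinary unipotent character sheaf, since $R_w$ is defined over $\mathbf Z_\ell$.

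**Lemma 2.3.** (i) *If $G$ is adjoint and has a simple cuspidal sheaf, then for any factor $PGL_n$ of $G$, all primes dividing $n$ are in $\{r,\ell\}$.*

(ii) *If $Z_G/Z_G^0$ is an $\ell$-group and all bad primes of $G$ are in $\{r,\ell\}$, then $CS_\ell(G)=\mathrm{Adm}(G)=\mathrm{Adm}^\ell(G)$.*

Let $A$ be simple cuspidal on an adjoint group. We view $\lambda=\lambda_A$ as an element of the simply connected dual group over $K$; its order is divisible by neither $r$ nor $\ell$. By 2.2(i) and Steinberg's connectedness theorem, $\lambda$ is isolated. In particular its component in $SL_n$ is central.

A prime $q\mid n$ outside $\{r,\ell\}$ would give a rank one local system $\mathcal L$ of order $q$ on $PGL_n$, trivial on the unipotent variety. The support of $A$ projects into that variety, so $A\otimes\mathcal L\cong A$. Then $\lambda\otimes\mathcal L\in W\lambda$, a contradiction. This proves (i).

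The hypotheses of (ii) pass to Levi subgroups. They imply that an isolated element of $L$ has $\ell$-power order modulo $Z_L^0$, so $\mathrm{Adm}=\mathrm{Adm}^\ell$. To prove that $A\in\mathrm{Adm}(G)$ is unipotent, we may assume it cuspidal. It is then a summand of the inverse image of a simple cuspidal sheaf on $G_{ad}$, so we may assume $G$ adjoint. The order of $\lambda$ involves no bad prime, so $\lambda$ is central. By (i), $\lambda=1$.

**2.4.** We now compare characteristics. Let $r\ne\ell$ be a prime, fix $\bar{\mathbf Q}_r\cong\mathbf C$, and take $G$ split over the valuation ring $O$ of $\bar{\mathbf Q}_r$. Let $\Psi$ be the nearby cycles functor, which is perverse exact.

(a) *$\Psi$ induces a bijection $CS_\ell(G_0)\to CS_\ell(G_r)$ preserving $\theta$.*

The objects $\mathcal H_1,\mathcal C_1,h,c$ are defined over $O$, and $h,c$ commute with passage to the fibres. The pieces of $hc$ in 2.1 are convolutions of constant sheaves on cells, so $h(\mathcal C_1)\subset\mathcal H_1$ over $O$. Bott–Samelson resolutions show that all these complexes are locally acyclic over $O$. They also show that $\mathcal H_1$ is generated by the $*$-extensions from cells, and that these commute with base change.

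The graded Hom from a $!$-extension to a $*$-extension is $0$ or $H_T^*(wT)$. It is the same over $O$ and on both fibres. By adjunction, $\Psi$ is an equivalence on $\mathcal C_1$.

Let $\mathcal P$ be the category of perverse sheaves with unipotent composition factors. By 2.1(a) and duality, each $A\in\mathcal P$ is ${}^pH^0$ of some $A^+\in\mathcal C_1\cap{}^pD^{\ge0}$, and of some $A^-\in\mathcal C_1\cap{}^pD^{\le0}$. Since $\mathrm{Hom}(A,A')=\mathrm{Hom}(A^-,A'^+)$, the functor $\Psi$ is fully faithful and essentially surjective on $\mathcal P$. The automorphism in 1.6 is defined over $O$. This proves (a).

We use (a) to identify the sets $CS_\ell(G_r)$ for all $r\ne\ell$.

## 3. An extension of the generalized Springer correspondence

**3.1.** In 3.1–3.6, $G$ is semisimple and quasi-simple, $Z_G$ is an $\ell$-group, and the fundamental group of $G$ has order prime to $\ell$. For an $\ell$-element $s$ we then have $Z_G(s)=G_s$, see [St].

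If $s\in Y$, its stabilizer $\Gamma_s$ in $\Gamma(Y,v)$ is the group $\Gamma(Z_M^0,v)$ formed in $G_s$.

Given a total order on the conjugacy classes of $\ell$-elements, the *base points* of a flat $Y$ are its elements in the first class which meets $Y$.

**Lemma 3.2.** *There is such an order, beginning with $\{1\}$, with the following property. Any flat $Y$ containing an $\ell$-element has base points, and for any distinguished $v\in M$ one of the following holds.*

(i) *The base points are congruent modulo $Z_G$.*

(ii) *$\Gamma_L$ is an $\ell$-group and permutes the base points transitively.*

Assume first that $\ell=2$ and $G$ is $Sp(V)$ or $Spin(V)$. We put first the classes whose square acts trivially on $V$, in increasing order of the dimension of the $(-1)$-eigenspace. Other choices are arbitrary. The image of $L$ is $\prod GL(V_i)$ times a classical group on a subspace $V'$. The elements of $Y$ act on $V'$ by a fixed element of square $1$, and on the $V_i$ by arbitrary scalars. At a base point these scalars are $1$, so (i) holds.

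In the other cases, identify the $\ell$-power roots of unity with $\mathbf Z[1/\ell]/\mathbf Z$. Let $X$ be the coweight lattice, with a $W$-invariant norm. An $\ell$-element $s\in T$ has image $\exp\xi$ in $G_{ad}$, with $\xi\in X[1/\ell]$. We order the classes by the least value of $|\xi|$, breaking ties arbitrarily.

If $Y$ meets $Z_G$ or is a point, (i) holds. Otherwise, since $Z_L=Z_GZ_L^0$, the prime $\ell$ is bad for the proper Levi subgroup $L$. So $G$ is exceptional. Let $L_1$ be the factor of $L$ not of type $A$.

For $s\in Y$, the orthogonal projection $\eta$ of $\xi$ to the span of the coroots of $L$ runs through a coset of the coweight lattice of $L$. A shortest $\eta$ satisfies $|\alpha(\eta)|\le1$ for all roots $\alpha$ of $L$. It is therefore $W_L$-conjugate to a vertex $\omega_i/n_i$ of the fundamental alcove of $L_1$, where $\omega_i$ is a fundamental coweight. This vertex is shortest in its orbit under the stabilizer of the alcove in the extended affine Weyl group. Each such orbit has a unique shortest vertex. In Bourbaki's numbering, the nonzero ones are:

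| $L_1$ | $i$ for $\ell=2$ | $i$ for $\ell=3$ |
|---|---|---|
| $B_m$, $m=2,3$ | $2,\dots,m$ | |
| $C_3$ | $1$ | |
| $D_m$, $4\le m\le7$ | $2\le i\le m/2$ | |
| $E_6$ | $2$ | $4$ |
| $E_7$ | $1,2,4$ | $3$ |

In each case $\eta$ lies in the coroot lattice with $\ell$ inverted. So the minimum of $|\xi|$ on $Y$ is attained, with $\xi=\eta$. Thus the base points are $L$-conjugate modulo $Z_G$.

They are in fact $L$-conjugate. This needs proof only if $Z_G=\{1,z\}\ne1$, that is, for $E_7$ and $\ell=2$. If $\eta$ is half a coroot $\check\alpha$, then $\check\alpha(-1)$ and $z\check\alpha(-1)$ are not conjugate in $G$: their fixed spaces in the $56$-dimensional module have dimensions $32$ and $24$. The only other case is $L_1=D_6$, $i=3$. Here $z\in L_1$, and the vertex is fixed by all symmetries of the alcove, so $\exp\eta$ and $z\exp\eta$ are conjugate in $L_1$.

Hence $N_L(Y)/M$ is transitive on the base points. If this group is trivial, (i) holds. If not, then either $L_1$ is classical and $\ell=2$, or $M\cap L_1$ has type $3A_2$ (with $\ell=3$), $A_7$ or $2A_3+A_1$ (with $\ell=2$). In these cases $N_L(Y)/M$ and $\mathcal A_M(v)$ are $\ell$-groups. The only factors of $M$ which are permuted have type $A$, so the distinguished classes of $M$ are stable. Thus (ii) holds. The lemma is proved.

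We record two consequences. Let $s,s_1$ be base points of $Y$.

(a) *Each irreducible representation of $\Gamma_s$ occurs in exactly one irreducible representation of $\Gamma$.*

(b) *If $F'\in\mathrm{Irr}_K\Gamma_s$ and $F'_1\in\mathrm{Irr}_K\Gamma_{s_1}$ occur in the same irreducible representation of $\Gamma$, then $(s_1,F_1')$ is $\Gamma$-conjugate to $(zs,F')$ for some $z\in Z_G\cap Z_M^0$.*

In case (i), $\Gamma_s$ is the kernel of a homomorphism $\Gamma\to Z_G$, and this is Clifford theory for a normal subgroup of $\ell$-power index. In case (ii), $\Gamma=\Gamma_s\Gamma_L$, and normal $\ell$-subgroups act trivially on irreducible representations.

**3.3.** Let $\mathcal T(G)$ be the set of conjugacy classes of triples $(u,x,\rho)$ with $u\in\mathcal U_G$ and $(x,\rho)\in\mathcal M(\mathcal A_G(u))$.

A *local datum* is a triple $p=(s,u,\rho')$, with $s$ an $\ell$-element, $u\in\mathcal U_{G_s}$ and $\rho'\in\mathrm{Irr}_K\mathcal A_{G_s}(u)$. On $G_s$, write $IC(u,\rho')=\sigma(Z_M^0,v,F')$. Up to conjugacy, we say that:

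- $p$ *lies under* $(sZ_M^0,v,F)\in\mathrm{Adm}^\ell(G)$ if $F'$ occurs in $F|_{\Gamma_s}$;
- $p$ *lies under* $(u,x,\rho)\in\mathcal T(G)$ if $x$ is the image of $s$ and $\rho'$ occurs in the pull-back of $\rho$ by $\mathcal A_{G_s}(u)\to Z_{\mathcal A_G(u)}(x)$.

We use three standard facts.

(a) The kernel of $\mathcal A_{G_s}(u)\to\mathcal A_G(u)$ is an $\ell$-group, being the component group of the fixed points of an $\ell$-element on a connected group [St]. So any local datum lies under some element of $\mathcal T(G)$.

(b) Let $S$ be a maximal torus of $Z_{G_s}(u)$. Then $Y_u=sS$ is a flat, and $u$ is distinguished in $M_u=Z_{G_s}(S)$. Up to $Z_G^0(u)$-conjugacy, $Y_u$ depends only on $(u,x)$. Indeed, by [St, 7.5], semisimple lifts of $x$ can be conjugated so as to normalize a fixed Borel pair $(B_1,T_1)$ of $Z_G^0(u)$, and $T_1=(T_1^s)^0[s,T_1]$. Consequently the maps
$$\Gamma(Y_u,u)\to Z_{\mathcal A_G(u)}(x),\qquad\Gamma(Y_u,u)_s\to\mathcal A_{G_s}(u)$$
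are surjective.

(c) The intersection of a class of $G$ with $G_s$ is a finite union of $G_s$-classes, each closed in it [Ri].

We write $u'<u$ if $u'$ lies in the boundary of the $G$-class of $u$.

**Theorem 3.4.** *There is a unique map $t:\mathrm{Adm}^\ell(G)\to\mathcal T(G)$ such that, if $t(A)=(u,x,\rho)$, then:*

(i) *some local datum lies under both $A$ and $t(A)$;*

(ii) *any local datum $(s,u',\rho')$ under $A$ either lies under $t(A)$ or satisfies $u'<u$.*

*The map $t$ is bijective. If $A\in\mathrm{Adm}^1(G)$ and $\sigma(A)=IC(u,\rho)$, then $t(A)=(u,1,\rho)$.*

The proof occupies 3.5 and 3.6.

**3.5.** For $A=(Y,v,F)$, choose a base point $s$ of $Y$ and a constituent $F'$ of $F|_{\Gamma_s}$. They define a local datum $p(A)=(s,u,\rho')$. By 3.2(a), it lies under no other member of $\mathrm{Adm}^\ell(G)$.

By 1.1(c), $\mathrm{res}_{M_u}IC(u,\rho')\ne0$. By 1.1(b) we can then arrange that $M\subset M_u$. So $s\in Y_u\subset Y$, and $s$ is a base point of $Y_u$. By 3.3(b) and 3.2(a), applied to $(Y_u,u)$, the datum $p(A)$ lies under a unique element of $\mathcal T(G)$. We call it $t(A)$. Then 3.4(i) and the last assertion of 3.4 hold.

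We show that $t$ is injective. Suppose $t(A)=t(A_1)$. By 3.3(b), we may conjugate $p(A_1)$ so that it gives the same $u,x,\rho,Y_u$ as $p(A)$. By 3.2(b) for $(Y_u,u)$, we may further assume that $p(A_1)=(zs,u,\rho')$ with $z\in Z_G\cap Z_{M_u}^0$. Since $z\in Z_M^0$, this datum lies under $A$. Hence $A_1=A$.

**3.6.** Call $\mathcal Z\subset\mathcal T(G)$ *closed* if, with $(u,x,\rho)$, it contains all $(u',x',\rho')$ with $u'<u$. We prove:

(a) *If $\mathcal Z$ is closed, then $|t^{-1}(\mathcal Z)|=|\mathcal Z|$. Moreover, any local datum under a member of $t^{-1}(\mathcal Z)$ lies under an element of $\mathcal Z$.*

We consider families $\phi=(\phi_s)$, indexed by the $\ell$-elements of $G$, with $\phi_s$ in the complexified Grothendieck group of $\mathcal U_{G_s}$. For $m=(u,x,\rho)$, define $\phi^m$ by its stalks. The stalk of $\phi_s^m$ at $u'$ is the pull-back of $\rho$ if $u'$ and the image of $s$ in $\mathcal A_G(u')$ form a pair conjugate to $(u,x)$. Otherwise it is $0$.

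The $\phi^m$ are linearly independent. Indeed, let $y\in Z_{\mathcal A_G(u)}(x)$ be an $\ell'$-element. Lift $xy$ to an element of finite order of $Z_G(u)$, and let $s$ be its $\ell$-part. Then $\phi_s$ detects the values of Brauer characters at $y$.

Let $V$ be the span of the $\phi^m$, $m\in\mathcal Z$. Each $\phi\in V$ is invariant under conjugation and has two further properties.

(b) *If $G_{s'}$ is a Levi subgroup of $G_s$ and $s'\in sZ^0_{G_{s'}}$, then $\phi_{s'}=\mathrm{res}\,\phi_s$.*

(c) *If $IC(u',\rho')$ has nonzero coefficient in $\phi_s$, then $(s,u',\rho')$ lies under an element of $\mathcal Z$.*

Property (b) follows from 1.1(c), because $s,s'$ have the same image in $\mathcal A_G(u')$ for $u'\in G_{s'}$. Property (c) follows from 3.3(a),(c).

Let $V_z$ consist of the $\phi\in V$ such that all $\phi_s$ involve only simple objects of rank $\le z$. Let $\phi\in V_z$, and take $(Y,v)$ with $\dim Y=z$ and $Y$ containing an $\ell$-element. For each $\ell$-element $s\in Y$, the coefficients of the $\sigma(Z_M^0,v,F')$ in $\phi_s$ define a linear combination $f_s$ of Brauer characters of $\Gamma_s$.

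We claim that the $f_s$ are the restrictions of a unique class function $f$ on the $\ell'$-elements of $\Gamma$. Let $\gamma$ be such an element. The $\ell$-elements of $Y$ form a torsor under the $\ell$-power torsion of $Z_M^0$. Since the order of $\gamma$ is prime to $\ell$, it fixes one of them. For the same reason, any two fixed ones $s_1,s_2$ lie in one coset of the torus $S'=((Z_M^0)^\gamma)^0$.

A generic $\ell$-element $s_3$ of that coset has centralizer $Z_{G_{s_1}}(S')=Z_{G_{s_2}}(S')$. By (b) and 1.5(b),
$$f_{s_1}(\gamma)=f_{s_3}(\gamma)=f_{s_2}(\gamma).$$
This proves the claim.

Write $f=\sum n_FF$. By 3.2(a), no cancellation occurs on restricting to $\Gamma_s$ for a base point $s$. So if $n_F\ne0$, then $A=(Y,v,F)$ is admissible, and (c) applied to $p(A)$ gives $t(A)\in\mathcal Z$. Collecting the functions $f$, we get an injective linear map
$$\bigoplus_zV_z/V_{z-1}\longrightarrow\mathbf C[t^{-1}(\mathcal Z)].$$
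The source has dimension $|\mathcal Z|$. The target has dimension at most $|\mathcal Z|$, by 3.5. So the map is bijective.

In particular, for each $(Y,v,F)\in t^{-1}(\mathcal Z)$ there is $\phi\in V$ with $f=F$. Now (c) gives the second assertion of (a).

Taking $\mathcal Z=\mathcal T(G)$ shows that $t$ is bijective. Taking the smallest closed set containing $t(A)$ gives 3.4(ii). Finally, 3.4(i),(ii) determine the class of $u$ and force $p(A)$ to lie under $t(A)$. So they determine $t$. Theorem 3.4 is proved.

**3.7.** By uniqueness, $t$ commutes with translation by $Z_G$. Let $Z_1\subset Z_G$. Since $Z_1$ is an $\ell$-group, Clifford theory identifies $\mathrm{Adm}^\ell(G/Z_1)$, $CS_\ell(G/Z_1)$ and $\mathcal T(G/Z_1)$ with the sets of $Z_1$-orbits in the corresponding sets for $G$. Hence we obtain a canonical bijection
$$t:\mathrm{Adm}^\ell(G/Z_1)\xrightarrow{\ \sim\ }\mathcal T(G/Z_1).$$
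If $t(A)=(u,x,\rho)$, then 1.6 and 3.4(i) give $\theta(A)=\rho(\bar u)$, where $\bar u$ is the image of $u$ in its component group. For $r>0$, the order of $\theta(A)$ is thus a power of $r$.

## 4. Definition of the map $\tau$

**4.1.** Let $\bar H=H/Z'$, where $Z'/Z_H^0$ is the $\ell'$-part of $Z_H/Z_H^0$. Inverse image identifies $CS_\ell(\bar H_r)$ with $CS_\ell(H_r)$. This is clear for the quotient by a torus and for a purely inseparable isogeny. For an étale isogeny $f$ of degree prime to $\ell$, the sheaf $f^*A$ is semisimple, and 2.2(ii) gives $\mathrm{Hom}(f^*A,f^*A')=\mathrm{Hom}(A,A')$ for unipotent $A,A'$.

The group $\bar H_r$ is of the form $G/Z_1$ in 3.7. It is adjoint if $\ell\nmid|Z_H/Z_H^0|$. For $E=e_r(u)$ we set $\mathcal A_{r,E}=\mathcal A_{\bar H_r}(u)$.

We write $CS_\ell$ for the common value of the sets $CS_\ell(\bar H_r)$, see 2.4. For $r\in\{2,3\}$, let $X_r=CS_\ell\cap\mathrm{Adm}^\ell(\bar H_r)$ if $r\ne\ell$, and $X_r=\emptyset$ if $r=\ell$. For $A\in X_r$ with $t(A)=(u,x,\rho)$, put $E_r(A)=e_r(u)$.

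**4.2.** We list the facts about unipotent classes and ordinary sheaves that we need. They are taken from [S85], [L22, 1.10, §2, 3.2], [LS] and [L12].

(a) For $r\ge5$ we have $\mathrm{Irr}_r(W)=\mathrm{Irr}_0(W)=\mathrm{Irr}_2(W)\cap\mathrm{Irr}_3(W)$. Also $\mathcal A_{r,E}\cong\mathcal A_{0,E}$, except for $r=5$, $E=1$ in type $E_8$.

(b) The set $\mathrm{Irr}_3(W)-\mathrm{Irr}_2(W)$ is empty except in types $G_2,E_8$, where it consists of $E^\dagger=\epsilon_l$, resp. $175_{12}$, and $\mathcal A_{3,E^\dagger}=1$. Let $E^\ddagger=\theta'$, resp. $2240_{10}$. Then $\mathcal A_{2,E^\ddagger}=S_3$ and $\mathcal A_{3,E^\ddagger}=\mathbf Z/2$. In characteristic $2$, the Springer correspondence attaches to $E^\dagger$ the $2$-dimensional representation of this $S_3$.

In (c) and (d) the group is adjoint of exceptional type.

(c) If $c(E)$ is a single group and $E\ne E^\dagger,E^\ddagger$, this group is $\mathcal A_{2,E}$. We have $\bar u\ne1$ in $\mathcal A_{3,E}$ exactly when $c(E)$ has more than one member. In that case $\bar u$ has order $3$ and $\mathcal A_{3,E}=\langle\bar u\rangle\times\mathcal A_{0,E}$. In $E_7$, the only distinguished class with this property is the regular one.

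(d) All ordinary members of $\mathrm{Adm}^1$ are unipotent character sheaves. In type $E_8$, so are all ordinary simple cuspidal perverse sheaves. Among these are the $(\{s\},v,F)$ with $v$ regular in $G_s$ and $F$ a faithful character, in the following two cases: $G_s$ has type $2A_4$ and $\Gamma=\mathbf Z/5$; or $r=3$, $G_s$ has type $E_7+A_1$ and $\Gamma=\mathbf Z/6$. In both cases $\Gamma$ is generated by $sv$.

**Proposition 4.3.** (i) *Let $r\in\{2,3\}-\{\ell\}$. If $H$ is exceptional, or if its bad primes are in $\{r,\ell\}$, then $X_r=\mathrm{Adm}^\ell(\bar H_r)$.*

(ii) *We have $CS_\ell=X_2\cup X_3$, except in type $E_8$. In that type, $\theta$ maps the complement bijectively onto the set of roots of unity in $K$ of order $5$ or $6$.*

(iii) *Let $\ell\ge5$. If $H$ is not exceptional, $CS_\ell=X_2$. If $H$ is exceptional, $X_3-X_2=\{A\in X_3;\theta(A)\ne1\}$.*

By 2.3(ii), two cases remain: type $E_8$ with $\{r,\ell\}=\{2,3\}$, and exceptional types with $\ell\ge5$. In both, $G=\bar H_r$ is adjoint. We shall use the following consequence of 2.3(i), valid because $s$ generates $Z_M/Z_M^0$.

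(a) *If $(Y,v,F)$ is admissible, $s\in Y$, and $M$ has a factor $A_{n-1}$ with $n$ divisible by a prime outside $\{r,\ell\}$, then $F(s)\ne1$.*

Consider first the cuspidal sheaves in type $E_8$ with $s$ of order $5$. If $\ell\ne5$, then by (a) and 4.2(d) there are exactly four. They are unipotent, and $\theta$ takes on them the four values of order $5$. If $\ell=5$ there is exactly one, and it is unipotent by 4.2(d).

*Type $E_8$, $\{r,\ell\}=\{2,3\}$.* Lemma 2.3(ii) applies to all proper Levi subgroups. An isolated element has order $5$ or a power of $\ell$. So it remains to show that the set $\mathcal X$ of non-unipotent cuspidal sheaves with flat $\{s\}$, for a given isolated $\ell$-element $s$, is empty.

Let $V$ be a small open neighbourhood of $\mathcal U_{G_s}$ in $G_s$, pulled back from the adjoint quotient. Then $g\mapsto sg$ defines an étale map $f:V/G_s\to G/G$ which identifies $\mathcal U_{G_s}/G_s$ with $\pi^{-1}\pi(s)/G$. Up to shift, $f^*$ matches the cuspidal sheaves supported on these two sets. It preserves $\mathrm{Ext}^1(A,-)$ for $A\in\mathcal X$.

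Let $A'=(Z_M^0,v,F')\in\mathrm{Adm}^1(G_s)$ be non-cuspidal, and put $A_1=(sZ_M^0,v,\mathrm{Ind}_{\Gamma_s}^\Gamma F')$. Since $F'$ is a direct summand of the restriction of $\mathrm{Ind}\,F'$, the sheaf $A'|_V$ is a direct summand of $f^*A_1$. By 1.2(a), $A_1$ embeds in a sheaf induced from an admissible sheaf on a proper Levi subgroup. So its composition factors are unipotent. By 2.2(ii), we get
$$\mathrm{Ext}^1(f^*A,A'|_V)=0\qquad(A\in\mathcal X).$$
By 2.2(ii), this also holds for cuspidal $A'\notin f^*\mathcal X$.

It follows that an admissible sheaf on $G_s$ with a composition factor in $f^*\mathcal X$ has a subobject in $f^*\mathcal X$. A properly induced sheaf has no cuspidal subobject, so it has no such factor. By 1.5(c), any member of $f^*\mathcal X$ therefore occurs in the reduction of an ordinary *cuspidal* sheaf on $\mathcal U_{G_s}$. So any $A\in\mathcal X$ occurs in the reduction of an ordinary cuspidal sheaf on $G$. By 4.2(d) it is unipotent. Hence $\mathcal X=\emptyset$.

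*Exceptional types, $\ell\ge5$.* Here $\mathrm{Adm}^\ell=\mathrm{Adm}^1$, apart from the single sheaf found above for $E_8$, $\ell=5$. So (i) follows from 1.5(c) and 4.2(d).

Let $A\in CS_\ell-X_2$, and consider its triple in characteristic $2$. Then $s$ has order $3$ or $5$ modulo $Z_L$. Order $5$ has been treated. For order $3$, the group $M$ has a factor $A_2$ or $A_8$. By (a), the order of $\theta(A)$ is divisible by $3$. In particular $\theta(A)\ne1$ in both cases, and with the last sentence of 3.7 this gives (iii).

Suppose now that $3$ divides the order of $\theta(A)$ and that $A\notin X_3$. Consider the triple of $A$ in characteristic $3$. We have $F(v)\ne1$, so $v\notin Z_M^0(v)$, and $3$ is bad for $M$. Also $M\ne L$. This forces $G$ to be of type $E_8$ and $M$ of type $E_7+A_1$.

By 4.2(c), $v$ is regular in $M$, and by (a), $F(s)=-1$. So $A$ is one of two sheaves, distinguished by the value of $\theta$, which has order $6$. Both exist and are unipotent by 4.2(d). By 3.7, a sheaf with $\theta$ of order $5$ or $6$ is not in $X_2\cup X_3$. This proves (ii).

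**4.4.** We now define $\tau:CS_\ell\to\mathrm{Irr}_*(W)=Str(H_r)$.

- If $A\in X_3$, and either $A\notin X_2$ or $E_3(A)\notin\mathrm{Irr}_2(W)$, we set $\tau(A)=E_3(A)$.
- For all other $A\in X_2$, we set $\tau(A)=E_2(A)$.
- If $A\notin X_2\cup X_3$, we let $\tau(A)$ be the unit representation.

With ordinary coefficients and $\mathrm{Adm}^1$ in place of $\mathrm{Adm}^\ell$, this is the rule of [L22, 1.8], as one sees from [L22, 1.9, 3.2] and the tables of [S85].

**4.5.** For $E\in\mathrm{Irr}^\ell_*(W)$ we define $c_\ell(E)$ by the rule of [L22, 1.10], with $\ell$ omitted.

If $E\notin\mathrm{Irr}_0(W)$, it consists of $\mathcal A_{r,E}$ for the unique prime $r$ with $E\in\mathrm{Irr}_r(W)$. If $E\in\mathrm{Irr}_0(W)$, it consists of those $\mathcal A_{r,E}$, $r\ne\ell$, which are not isomorphic to $\mathcal A_{0,E}$; if there are none, it consists of $\mathcal A_{0,E}$.

The set $c_\ell(E)^*$ is defined as follows.

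- For $E=1$ in type $E_8$, it is the set of roots of unity in $K$ of order at most $6$.
- Otherwise, if $c_\ell(E)$ is a single group $\Gamma$, it is $\mathcal M(\Gamma)$.
- In the remaining cases, $\ell\ge5$ and $c_\ell(E)$ consists of $\mathcal A_{2,E}$ and $\mathcal A_{3,E}$. These have order prime to $\ell$, and $\mathcal A_{0,E}$ is a common quotient. Then $c_\ell(E)^*$ is the union of $\mathcal M(\mathcal A_{2,E})$ and $\mathcal M(\mathcal A_{3,E})$, glued along $\mathcal M(\mathcal A_{0,E})$.

**Theorem 4.6.** *Let $\ell$ be any prime and let $r\ne\ell$ be a prime or $0$. The image of $\tau$ is $\mathrm{Irr}^\ell_*(W)$. The maps $t$ and $\theta$ give a bijection making the following diagram commute:*
$$\begin{array}{ccc}
CS_\ell(H_r)&\xrightarrow{\ \sim\ }&\bigsqcup_{E\in\mathrm{Irr}^\ell_*(W)}c_\ell(E)^*\\[2pt]
{\scriptstyle\tau}\big\downarrow&&\big\downarrow\\[2pt]
Str(H_r)&\xrightarrow{\ \sim\ }&\mathrm{Irr}_*(W).
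\end{array}$$

For $E=1$ in type $E_8$, the groups $\mathcal A_{2,1}$ and $\mathcal A_{3,1}$ are cyclic of orders $4$ and $3$, generated by $\bar u$. By 3.7 and 4.3, $\theta$ maps $\tau^{-1}(1)$ bijectively onto $c_\ell(1)^*$. We exclude this fibre from now on.

Suppose $\ell\in\{2,3\}$ and let $r'$ be the other one of these primes. Or suppose that $\ell\ge5$ and $H$ is not exceptional, and let $r'=2$. By 4.2(a),(b), we have $\mathrm{Irr}^\ell_*(W)=\mathrm{Irr}_{r'}(W)$ and $c_\ell(E)=\{\mathcal A_{r',E}\}$. By 4.3, $\tau^{-1}(E)=E_{r'}^{-1}(E)$, and $t$ maps this set bijectively onto $\mathcal M(\mathcal A_{r',E})$.

Suppose now that $H$ is exceptional and $\ell\ge5$. In types $G_2,E_8$ there is exactly one $A^\dagger\in X_3$ with $E_3(A^\dagger)=E^\dagger$. We locate it in characteristic $2$.

The representation $E^\dagger$ has $\ell$-defect zero; in type $E_8$ this holds because $175=5^2\cdot7$ and $|W|=2^{14}3^55^27$. A primitive idempotent of its block cuts out a simple direct summand of $\mathrm{ind}_T^G(K[\dim T])$, compatibly with 2.4. The idempotent lifts to characteristic $0$. Hence, in each characteristic, $\sigma$ takes this summand to the reduction of the ordinary simple sheaf attached to $E^\dagger$ by the Springer correspondence.

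Characteristic $3$ shows that the summand is $A^\dagger$. By 4.2(b), in characteristic $2$ it corresponds to the $2$-dimensional representation of $\mathcal A_{2,E^\ddagger}=S_3$. Thus $\tau^{-1}(E^\dagger)$ is a point, and $\tau^{-1}(E^\ddagger)$ is the set of linear characters of $S_3$, that is, $\mathcal M(\mathbf Z/2)$. This is as required.

For any other $E$, Proposition 4.3 and the maps $t$ in characteristics $2$ and $3$ identify $\tau^{-1}(E)$ with
$$\mathcal M(\mathcal A_{2,E})\sqcup\{(x,\rho)\in\mathcal M(\mathcal A_{3,E});\ \rho(\bar u)\ne1\}.$$
By 4.2(c), this is $c_\ell(E)^*$. The theorem is proved.

## 5. Examples and complements

**5.1.** By Brauer's count of irreducible representations, $|\mathcal M(\Gamma)|$ is the number of conjugacy classes of $\Gamma$. So if $\ell$ is good and does not divide $|Z_H/Z_H^0|$, then $\tau$ is onto $Str(H_r)$ and its fibres have the same cardinalities as in [L22], even when $\ell$ divides $|W|$.

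For $H=SL_n$, the cardinality of the fibre over a partition $\mu$ is the $\ell$-part of $\gcd(\mu_i)$. In types $B,C,D$ with $\ell=2$, the set $CS_\ell$ is indexed by the pairs consisting of a unipotent class of $\bar H$ and a conjugacy class in its component group.

**5.2.** For $H$ adjoint of exceptional type, Theorem 4.6 gives the following values of $|CS_\ell|$.

| | $\ell=2$ | $\ell=3$ | $\ell=5$ | $\ell\ge7$ |
|---|---|---|---|---|
| $G_2$ | 9 | 8 | 10 | 10 |
| $F_4$ | 28 | 35 | 37 | 37 |
| $E_6$ | 27 | 28 | 30 | 30 |
| $E_7$ | 64 | 72 | 76 | 76 |
| $E_8$ | 131 | 150 | 162 | 166 |

These agree with the numbers of unipotent Brauer characters of the split finite groups found in [GH, §6]. We do not construct a natural bijection with those characters.

**5.3.** In type $G_2$ with $\ell=3$, the fibres over $\epsilon,\epsilon_c,\theta'',\theta',1$ have $1,1,1,3,2$ elements, and the fibre over $\epsilon_l$ is empty. The element $(x,1)\in\mathcal M(S_3)$ with $x$ of order $3$ corresponds to the cuspidal sheaf with $G_s=SL_3$.

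In type $E_8$ with $\ell=5$, the cuspidal sheaf with $G_s$ of type $2A_4$ lies over $4480_{16}$. It corresponds to $(x,1)\in\mathcal M(S_5)$ with $x$ a $5$-cycle.

Both sheaves have regular elements in their support. So for bad $\ell$, the stratum $\tau(A)$ of a cuspidal sheaf need not contain the open class of its support, in contrast with [L22, 3.1].

**5.4.** Let $H$ be adjoint and let $z_H$ be the largest coefficient of its highest root. For a regular unipotent element $u$, the group $\mathcal A_{r,1}$ is cyclic, generated by $\bar u$, with the orders recorded in [L22, §2]. Hence $\theta$ maps the fibre of $\tau$ over the regular stratum bijectively onto the set of roots of unity in $K$ of order at most $z_H$. Thus [L22, 3.4(a)] holds for every $\ell$.
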